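# Optimal high-dimensional teleportation in correlated amplitude damping noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weak measurement (WM) and environment-assisted measurement (EAM) protect qutrit teleportation against correlated amplitude damping (CAD), but existing schemes fix the form of the entangled state and of the reversal. We optimize over all source states and all local protocols. For equal decay rates and any dimension $D$, the best success probability at small entanglement infidelity $\varepsilon$ is asymptotically $D^2T^2\varepsilon/[4(D-1)L]$. Here $T$ and $L$ are the probabilities that a single excitation survives or is lost undetected. For ideal EAM we find the largest probability of perfect teleportation. For qutrits with unequal rates and partial correlation, the states used previously have a fidelity ceiling under every local protocol. We construct states that remove it, even without EAM, and prove that the optimal success probability scales as $\varepsilon$, $\varepsilon^3$ or $\varepsilon^5$, depending on the noise.

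**Keywords:** Quantum teleportation; Correlated amplitude damping noise; Weak measurement; Environment-assisted measurement

## 1 Introduction

The quality of teleportation [1] is set by the entanglement that reaches the sender and the receiver. Two particles sent through one lossy channel in quick succession may decay together, and CAD noise [2] is the standard model of this effect. Dissipation can be countered probabilistically by WM followed by quantum measurement reversal (QMR) [3], or by monitoring the environment [4].

Xiao, Lu and Li [5] applied both methods to qutrit teleportation in CAD noise, starting from $|00\rangle+|11\rangle+|22\rangle$. At partial correlation their fidelities stay below one. The closest subsequent work is by Xiao, Huang, Lu and Li [6], who observed that EAM and QMR restore $|02\rangle+|20\rangle+|11\rangle$ exactly when the two decay rates are equal. At partial correlation they found incomplete recovery for unequal rates and for WM, and they suggested that WM might need a nonlocal reversal.

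Recent optimizations concern diagonal filters for qubits [7] or the timing of a reversal [8]. Semidefinite programs bound the trade-off between fidelity and success probability for a given shared state [9]. To our knowledge, the limit over all source states and all local protocols in CAD noise has not been determined.

We determine this limit in the high-fidelity regime. For equal rates, the optimal protocol is a rescaled $D$-level version of the scheme in Ref. [6], and our main contribution is the matching bound on all other protocols. For unequal rates, both the protocol and the bound are new. Approaching unit fidelity at vanishing probability is the quasi-distillation of Ref. [10], and our use of matrix pencils is related to Ref. [11].

Section 2 sets up the problem. Sections 3 and 4 treat WM and EAM, and Sec. 5 compares them with earlier schemes. Section 6 treats unequal rates and Sec. 7 concludes. The upper bounds are proved in the appendices.

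## 2 Basic concepts

### 2.1 CAD noise for qudits

Each particle has a ground level $0$ and $n=D-1$ excited levels. Level $j$ decays with probability $d_j\in(0,1)$. We write $\bar u=1-u$, $\eta_j=\bar d_j$ and $s_j=\sqrt{\eta_j}$. The public channel is

$$\mathcal E_{\rm CAD}=\bar\mu\,\mathcal E_{\rm AD}^{\otimes2}+\mu\,\mathcal E_{\rm FCAD}.\tag{1}$$

The uncorrelated part has Kraus operators $E_0={\rm diag}(1,s_1,\dots,s_n)$ and $E_j=\sqrt{d_j}\,|0\rangle\langle j|$. The fully correlated part has $K_0=I-\sum_{j\ge1}\bar s_j|jj\rangle\langle jj|$ and $K_j=\sqrt{d_j}\,|00\rangle\langle jj|$. For $D=3$ this is the model of Ref. [5].

Each photon emitted in the public channel is detected with efficiency $\xi$. Thus $\xi=0$ is the WM setting and $\xi=1$ is ideal EAM. Each particle then crosses an unmonitored private damping channel with survival probability $\theta\in(0,1]$.

We identify $|\psi\rangle=\sum X_{jk}|jk\rangle$ with the matrix $X$ and write $[X]=|\psi\rangle\langle\psi|$. An operator $A\otimes B$ acts as $X\mapsto AXB^T$. The basis vectors are $e_j$, and $\Pi$ projects on the excited levels. The Frobenius norm is $\|\cdot\|$ and the smallest singular value is $\sigma(\cdot)$.

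Let $G={\rm diag}(1,\sqrt\theta,\dots,\sqrt\theta)$, and let $\tilde X$ be the matrix of $K_0|\psi\rangle$. The two evolutions without a jump give

$$Y=GE_0XE_0G,\qquad Y'=G\tilde XG,\qquad Y=\Lambda\circ Y'.\tag{2}$$

Here $\circ$ is the entrywise product, with $\Lambda_{00}=1$, $\Lambda_{0j}=\Lambda_{j0}=\Lambda_{jj}=s_j$, and $\Lambda_{jk}=s_js_k$ for distinct $j,k\ge1$. Composing the Kraus operators gives the unnormalized state when no photon is detected:

$$\begin{aligned}\rho={}&\bar\mu[Y]+\mu[Y']+\sum_{j\ge1}\lambda_j\big([e_0e_j^TY]+[Ye_je_0^T]\big)\\&+\lambda'\sum_{j\ge1}\big([e_0e_j^TY']+[Y'e_je_0^T]\big)+\omega[e_0e_0^T].\end{aligned}\tag{3}$$

With $\ell_j=\bar\xi d_j+\eta_j\bar\theta$, the coefficients are

$$\lambda_j=\frac{\bar\mu\ell_j}{\eta_j\theta},\qquad\lambda'=\frac{\mu\bar\theta}{\theta},$$

$$\omega=\sum_{j,k\ge1}\big(\bar\mu\ell_j\ell_k|X_{jk}|^2+\mu\bar\theta^2|\tilde X_{jk}|^2\big)+\mu\bar\xi^2\sum_{j\ge1}d_j|X_{jj}|^2.$$

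If a photon is detected, the state is a mixture of product states.

### 2.2 Probabilistic teleportation

Charlie prepares any state of the two particles and sends it once. Alice and Bob learn the detector record, use local operations and classical communication, and announce success or failure. For each record, success is described by Kraus operators $A_k\otimes B_k$ with

$$\sum_kA_k^\dagger A_k\otimes B_k^\dagger B_k\le I.\tag{4}$$

Our upper bounds use only Eq. (4), so they hold for all separable operations.

Write the success probability as $P=g+b$, where $g$ is the weight of the output on $|\Phi\rangle=\sum_j|jj\rangle/\sqrt D$. An output term $[M]$ contributes $|{\rm Tr}M|^2/D$ to $g$ and $\|M\|^2-|{\rm Tr}M|^2/D$ to $b$. If $M$ has rank one, at least a fraction $1-1/D$ of its weight goes to $b$.

The entanglement fidelity is $f=g/P$, and standard teleportation has average fidelity $F=(Df+1)/(D+1)$ [10]. Conversely, any heralded teleportation protocol, applied to half of a locally prepared $|\Phi\rangle$, yields a state with the same $P$ and the corresponding $f$. It therefore suffices to study

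$$P^*(\varepsilon)=\sup\{P:\ f\ge1-\varepsilon\}.\tag{5}$$

### 2.3 WM and QMR for qudits

In Secs. 3–5 the rates are equal, and we drop their indices. Define

$$w=\mu+\bar\mu\eta,\qquad T=\theta w,\qquad L=\bar\mu\ell+\mu\bar\theta=\bar\mu\bar\xi d+w\bar\theta.\tag{6}$$

For $0<x\le1$, we use the source state and QMR

$$|\psi_x\rangle=N\Big(|01\rangle+|10\rangle+\frac{x}{\sqrt{\eta\theta}}\sum_{j\ge2}|jj\rangle\Big),\qquad R={\rm diag}(x,1,\dots,1),\tag{7}$$

where $N^{-2}=2+(D-2)x^2/(\eta\theta)$. Charlie can obtain $|\psi_x\rangle$ from a maximally entangled state by one WM. If no photon is detected, Alice and Bob each apply $R$, and Bob exchanges levels $0$ and $1$.

For $D=3$ and $\theta=1$, this is the scheme of Ref. [6], up to a relabeling and scalar factors in the filters.

## 3 Optimal teleportation by WM and QMR

The state (7) is supported where $\Lambda_{jk}=s$, so $Y=sY'$. The QMR and the level exchange turn both matrices into multiples of the identity. The jump terms occupy only $|00\rangle$, $|0j\rangle$ and $|j0\rangle$ with $j\ge2$, which are orthogonal to the target $|01\rangle+|10\rangle+\sum_{j\ge2}|jj\rangle$. Equation (3) then gives

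$$g=DN^2x^2T,\qquad b=N^2x^4\Big[2(D-1)L+\frac{(D-2)L_2}{\eta\theta}x^2\Big],\tag{8}$$

where $L_2=\bar\mu\ell^2+\mu(\eta\bar\theta^2+\bar\xi^2d)$. For small $x$,

$$P=\tfrac12DTx^2+O(x^4),\qquad 1-f=\frac{2(D-1)L}{DT}x^2+O(x^4).\tag{9}$$

The fidelity thus tends to one for every $\mu$, using local operations alone. No protocol has a better leading coefficient.

**Theorem 1.** *For equal rates, any $D\ge2$ and $L>0$,*

$$P^*(\varepsilon)=\kappa\,\varepsilon\,\big[1+O(\varepsilon^{1/6})\big],\qquad\kappa=\frac{D^2T^2}{4(D-1)L}.\tag{10}$$

Equation (9) proves the lower bound, and Appendix A proves the upper bound. For a qutrit, the optimal law reads $P\simeq3T^2(1-F)/(2L)$. The theorem covers noisy private channels and inefficient detectors as well as the plain WM setting.

## 4 Optimal teleportation by EAM

Now let $\xi=\theta=1$, so that $L=L_2=0$. Equation (8) gives $b=0$ for every $x$. We can take $x=1$, in which case no QMR is needed.

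**Theorem 2.** *For equal rates, any $D\ge2$, $\xi=\theta=1$ and $\mu<1$, the largest probability of perfect teleportation is*

$$P^*(0)=\frac{D\eta(\mu+\bar\mu\eta)}{D-2+2\eta}.\tag{11}$$

Equation (8) at $x=1$ attains this value, and Appendix B proves that it is optimal. The protocol does not require knowledge of $\mu$. At $\mu=1$, the state $\sum_j|j,j\oplus1\rangle$ is unaffected by the channel, so $P^*(0)=1$.

## 5 Discussions

We compare with earlier qutrit schemes, taking $\theta=1$ unless stated otherwise.

Both schemes of Ref. [5] use a state $\sum_jc_j|jj\rangle$ and diagonal filters. The fidelity of the no-jump part is then a Rayleigh quotient of

$$\frac13\begin{pmatrix}1&c&c\\c&1&1\\c&1&1\end{pmatrix},\qquad c=\frac{\mu+\bar\mu s}{\sqrt w},$$

while the jump terms have fidelity at most $1/3$. For all measurement strengths,

$$f\le\frac{3+\sqrt{1+8c^2}}{6}.\tag{12}$$

The Cauchy–Schwarz inequality gives $c<1$ for $0<\mu<1$, so this ceiling lies below one. Theorems 1 and 2 have no such ceiling.

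The table compares the EAM schemes. Each probability is the trace of the unnormalized output, and $\bar q=s(\mu+\bar\mu s)$. The last column evaluates the formulas at $d=0.6$ and $\mu=0.2$.

| Scheme | Fidelity | Success probability | $(F,P)$ |
|---|---|---|---|
| Ref. [5] | bounded by Eq. (12) | $(\bar q^4+2\eta w\bar q^2)/3$ | $(<0.9931,\ 0.041)$ |
| Ref. [6] | $1$ | $\eta^3w$ | $(1,\ 0.033)$ |
| Theorem 2 | $1$ | $3\eta w/(1+2\eta)$ | $(1,\ 0.347)$ |

For WM of strength $p$, the filters as normalized in Ref. [6] give $g=\eta^3w\bar p^4$ and, for $\mu<1$, an infidelity of order $\bar p$. Hence $P$ is of order $\varepsilon^4$. Removing the scalar factors from those filters gives order $\varepsilon$, and Theorem 1 shows that no further gain is possible at leading order.

Our $P$ counts uses of the channel, since Charlie can repeat his WM before sending. If failures of his WM are also counted, Eq. (11) becomes $\eta w$, and Eq. (10) is reduced by the constant factor $2/D$ for our protocol. The gains over earlier schemes remain.

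Theorem 1 also quantifies the value of EAM when the private channels are noisy. At high fidelity, ideal photon counting multiplies the optimal success probability by $(1-\theta w)/(w\bar\theta)\ge1$.

## 6 Generalization to unequal decay rates

Let $D=3$ and, without loss of generality, $s_1>s_2$. No invertible $Y'$ is now proportional to $Y$. Nevertheless, unit fidelity can be approached.

**Theorem 3.** *For $D=3$, $d_1\ne d_2$ and $0<\mu<1$, we have $P^*(\varepsilon)=\Theta(\varepsilon^\chi)$ as $\varepsilon\to0$, where*

$$\chi=\begin{cases}1,&\xi=\theta=1,\\3,&\theta=1,\ \xi<1,\ s_1+s_2=1,\\5,&\text{otherwise.}\end{cases}\tag{13}$$

*Moreover, there is a constant $f_0<1$ such that every source state with $X_{00}X_{12}X_{21}=0$ has $f\le f_0$ under every local protocol.*

The last statement covers the state families of both Refs. [5] and [6]. The upper bounds are proved in Appendix C. Here we construct the protocols, by arranging that $YY'^{-1}$ is a scalar plus a nilpotent matrix.

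Put $m=s_1s_2$, $h_1=s_1^2\bar s_1\bar s_2^2$ and $h_2=s_2^2\bar s_2\bar s_1^2$, so that $h_1>h_2$. For any matrix $M$, only one permutation contributes to the following determinant:

$$\det(\Lambda\circ M-s_iM)=-h_iM_{00}M_{12}M_{21},\qquad i=1,2.\tag{14}$$

Let $(z,U)$ be the real solution of

$$(z-s_1)^3=h_1U,\qquad(z-s_2)^3=h_2U.\tag{15}$$

Substitution shows that $U\neq0$, that $z\notin\{1,s_1,s_2,m\}$, and that $z=0$ exactly when $s_1+s_2=1$. Define

$$C_{jk}=\frac1{\Lambda_{jk}-z}.$$

Then $\Lambda\circ C=zC+\mathbf 1\mathbf 1^T$, where $\mathbf 1=(1,1,1)^T$. Taking $M=C$ in Eq. (14) and dividing by $(z-s_i)^3$ gives

$$\det C+\frac{\mathbf 1^T{\rm adj}(C)\mathbf 1}{z-s_i}=-\frac{C_{00}C_{12}C_{21}}{U},\qquad i=1,2.$$

The right side is nonzero and independent of $i$. Hence $C$ is invertible and $\mathbf 1^TC^{-1}\mathbf 1=0$.

We can therefore choose an invertible matrix $H$ whose first column is $\mathbf 1$ and whose third column is also annihilated by $\mathbf 1^TC^{-1}$. For $0<t\le1$, set

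$$A_t={\rm diag}(t,1,1)H^{-1},\qquad B_t^T=C^{-1}H\,{\rm diag}(1,t,t).\tag{16}$$

Then $A_tCB_t^T=tI$, while $A_t\mathbf 1$ and $B_t\mathbf 1$ are $O(t)$.

Charlie prepares the state for which $Y'\propto{\rm diag}(1,x,x)\,C\,{\rm diag}(1,x,x)$. Its normalization is bounded above and below for $0<x\le1$. Alice and Bob apply $A_tR$ and $B_tR$, multiplied by a fixed constant that makes them contractions. Up to a common factor of order one, the matrices in Eq. (3) become:

- $x^2tI$ and $x^2[ztI+O(t^2)]$ for the two no-jump terms;
- $O(x^3(|z|+t))$ for single jumps from $Y$;
- $O(x^3)$ for single jumps from $Y'$, which occur only if $\theta<1$;
- $O(x^4)$ for the last term, including its weight $\sqrt\omega$.

If $\xi=\theta=1$, there are no jump terms and we take $x=1$. In the second case of Eq. (13), $z=0$ and we take $x=t$. Otherwise we take $x=t^2$.

In each case every error amplitude is $O(t)$ relative to the signal $x^2t$. Thus $1-f=O(t^2)$ and $P=\Theta(x^4t^2)=\Theta(t^{2\chi})$, as claimed.

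## 7 Conclusions

We have found the high-fidelity limits of single-copy teleportation in CAD noise over all source states and all local protocols. For equal rates, Eqs. (10) and (11) give the optimal success probability in every dimension, with sharp constants. For qutrits with unequal rates, a new source state and nondiagonal filters remove the fidelity ceiling of earlier schemes and attain the optimal exponent. In neither case is a nonlocal reversal needed to approach unit fidelity.

The full trade-off at moderate fidelity, the constants in Theorem 3, and unequal rates for $D>3$ remain open.

## Appendix A: Upper bound in Theorem 1

We first take a pure input. Constants in $O(\cdot)$ depend only on $D$ and the noise parameters. The index $k$ labels the Kraus operators used when no photon is detected, and we often omit it. Define

$$x_A=\|Ae_0\|,\qquad x_B=\|Be_0\|,\qquad\nu=\|A\Pi\|\,\|B\Pi\|/n,$$

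$$J_k(M)=x_A^2\|\Pi MB^T\|^2+x_B^2\|AM\Pi\|^2.$$

Thus $J_k(M)$ is the total squared norm of the filtered single-jump matrices built from $M$. Equation (4) gives $\sum_k\nu_k^2\le1$.

**Lemma 1.** *Let $|M_{00}|\le1$, $r=\Pi M^Te_0$ and $r'=\Pi Me_0$. For any set of outcomes, with $J=\sum_kJ_k(M)$,*

$$\sum_k\sigma(A_kMB_k^T)^2\le\Big(\frac{J\|r\|\|r'\|}{2n}\Big)^{1/2}+\Big(\frac J{2n}\Big)^{2/3}.$$

*Proof.* Consider an outcome for which $Z=AMB^T$ has $\sigma=\sigma(Z)>0$. We have $\Pi MB^T=\Pi A^{-1}Z$ and $n={\rm Tr}(\Pi A^{-1}A\Pi)\le\|\Pi A^{-1}\|\|A\Pi\|$. Hence $\|\Pi MB^T\|\ge n\sigma/\|A\Pi\|$, and likewise $\|AM\Pi\|\ge n\sigma/\|B\Pi\|$. The arithmetic–geometric mean inequality gives

$$x_Ax_B\,\sigma^2\le j:=\nu J_k/(2n).$$

The row $e_0^TMB^T=e_0^TA^{-1}Z$ has norm at least $\sigma/x_A$ and at most $x_B+\|Br\|$. So $\sigma\le x_Ax_B+x_A\|Br\|$, and likewise $\sigma\le x_Ax_B+x_B\|Ar'\|$. With $u=\|Ar'\|\|Br\|$, these imply $\sigma\le x_Ax_B+\sqrt{x_Ax_Bu}$.

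Multiplying by $\sigma^2$ gives $\sigma^3\le j+\sigma\sqrt{ju}$, and therefore $\sigma^2\le\sqrt{ju}+j^{2/3}$. Equation (4) gives $\sum_ku_k^2\le\|r\|^2\|r'\|^2$. Summing over $k$ with Hölder's inequality proves the lemma. ∎

**Lemma 2.** *Let $V=Y-sY'$ and $J=\sum_kJ_k(Y)$. Then $\sum_k\sigma(A_kVB_k^T)^2\le(nJ/2\eta)^{2/3}$.*

*Proof.* Let $W$ be the excited block of $Y$. By Eq. (2), $V=V_{00}\oplus V_e$ with $|V_{00}|\le1$, and $V_e$ is $-\bar s/s$ times the off-diagonal part of $W$.

Consider an outcome with $\tau=\sigma(AVB^T)>0$. The row argument in Lemma 1 gives $\tau\le x_Ax_B$. Since $B^T=V^{-1}A^{-1}(AVB^T)$,

$$\|\Pi YB^T\|\ge\tau\|\Pi YV^{-1}A^{-1}\|\ge\frac{\tau\|WV_e^{-1}\|}{\|A\Pi\|}\ge\frac{\tau s}{\|A\Pi\|}.$$

The last step uses $\|WV_e^{-1}\|\ge\|W\|/\|V_e\|\ge s$. The same bound holds with the parties exchanged, so $J_k\ge2\eta\tau^3/(n\nu)$. Hölder's inequality completes the proof. ∎

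Now write

$$Z_k=A_kYB_k^T=\alpha_kI+\Delta_k,\qquad Z_k'=A_kY'B_k^T=\beta_kI+\Delta_k',$$

with $\Delta_k$ and $\Delta_k'$ traceless. Put $S=\sum|\alpha_k|^2$ and $S'=\sum|\beta_k|^2$. All other output terms, including those with a detected photon, have rank at most one. Hence

$$g\le D(\bar\mu S+\mu S')+b,\tag{A1}$$

$$\sum_k\big(\bar\mu\|\Delta_k\|^2+\mu\|\Delta'_k\|^2\big)\le b,\qquad\lambda\sum_kJ_k(Y)\le2b.\tag{A2}$$

Let $b_1$ and $b_2$ be the contributions to $b$ of single jumps from $Y$ and $Y'$. Suppose that $\mu<1$, in which case $L>0$ implies $\lambda>0$. Assume also that $\delta=b^{1/6}\le1/2$.

Call an outcome *regular* if $\alpha\ne0$ and $\|\Delta\|\le\delta|\alpha|$. By Eq. (A2), the other outcomes contribute $O(b^{2/3})$ to $S$. A regular outcome has $\sigma(Z)\ge(1-\delta)|\alpha|$.

For a regular outcome, the single-jump matrix $M=Ae_0e_j^TYB^T=Ae_0e_j^TA^{-1}Z$ satisfies ${\rm Tr}(MZ^{-1})=0$. Therefore

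$$|{\rm Tr}M|=|{\rm Tr}(MZ^{-1}\Delta)|\le2\delta\|M\|.$$

The same holds for Bob's jumps. It follows that $\lambda(1-2\delta^2)\sum_{\rm reg}J_k(Y)\le b_1$.

Apply Lemma 1 to the regular outcomes, using $\|r\|\|r'\|\le\eta\theta/2$. This gives $S\le(\eta\theta b_1/4n\lambda)^{1/2}+O(b^{2/3})$. If $\lambda'>0$, the same argument applies to $Y'$ with $\|r\|\|r'\|\le\theta/2$. Thus

$$\frac{4n\lambda S^2}{\eta\theta}\le b_1+O(b^{7/6}),\qquad\frac{4n\lambda'S'^2}{\theta}\le b_2+O(b^{7/6}),\tag{A3}$$

where the second inequality is trivial if $\lambda'=0$.

For $0<\mu<1$, we relate $S'$ to $S$ through

$$|\alpha-s\beta|\le\sigma(AVB^T)+\|\Delta\|+\|\Delta'\|.$$

Lemma 2, Eq. (A2) and Minkowski's inequality give $|\sqrt S-s\sqrt{S'}|=O(b^{1/3})$. Since $S=O(b^{1/2})$, we obtain $S'=S/\eta+O(b^{7/12})$. Adding the inequalities (A3) then yields

$$\frac{4nLS^2}{(\eta\theta)^2}\le b+O(b^{13/12}).$$

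With Eq. (A1), this gives, for some constant $c_0$,

$$g\le\sqrt{\kappa b}+c_0b^{7/12}.\tag{A4}$$

For $\mu=0$ or $\mu=1$, Eq. (A4) follows directly from Eq. (A1) and the first or second inequality in (A3), respectively. Enlarging $c_0$ covers $b>2^{-6}$. The right side of Eq. (A4) is concave in $b$, so the bound extends to mixed inputs.

Finally, insert $g\ge P(1-\varepsilon)$ and $b\le P\varepsilon$. Equation (A4) first gives $P=O(\varepsilon)$. Using this in its second term gives $P\le\kappa\varepsilon[1+O(\varepsilon^{1/6})]$. ∎

## Appendix B: Upper bound in Theorem 2

If $f=1$, every pure component of the input must have $b=0$, so we may take the input to be pure. Outcomes with a detected photon cannot contribute. Every contributing outcome has invertible $A$ and $B$, with $Z=\alpha I\ne0$ and, if $\mu>0$, $Z'=\beta I\ne0$.

For $\mu>0$, it follows that $\Lambda_{jk}=\alpha/\beta$ wherever $Y'_{jk}\ne0$. Rows $0$ and $1$ of $Y'$ are both nonzero, and the only value shared by these rows of $\Lambda$ is $s$. So $\alpha=s\beta$, and for all $\mu<1$,

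$$P=\frac{Dw}{\eta}\sum_k|\alpha_k|^2.$$

Choose unit vectors $u,v$ with $v^TY^{-1}u=1/\sigma(Y)$. From $Y^{-1}=B^TA/\alpha$ we get $|\alpha|\le\sigma(Y)\|Au\|\|Bv\|$. Equation (4) then gives $\sum_k|\alpha_k|^2\le\sigma(Y)^2$, as in the pure-state conversion bound of Ref. [12].

It remains to bound $\sigma(Y)$. With $h=1/\eta-1$, normalization of $X$ reads

$$1=\|Y\|^2+h\big(\|\Pi Y\|^2+\|Y\Pi\|^2\big)+h^2\|\Pi Y\Pi\|^2.$$

Deleting a row or a column reduces the number of singular values that are at least $\sigma(Y)$ by at most one. Therefore

$$1\ge\sigma(Y)^2\big[D+2h(D-1)+h^2(D-2)\big]=\sigma(Y)^2\,\frac{D-2+2\eta}{\eta^2}.$$

Combining the three bounds proves Eq. (11). ∎

## Appendix C: Upper bounds in Theorem 3

We keep the notation $Z,Z',\alpha,\beta,x_A,x_B$ of Appendix A. Put $t=\sqrt\varepsilon$ and $\gamma_k^2=|\alpha_k|^2+|\beta_k|^2$. The symbols $\lesssim$ and $\gtrsim$ hide constants that depend only on the noise parameters. For a mixed input, all sums also average over its pure components.

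**Reduction to one outcome.** For $\varepsilon\le1/3$, Eq. (A1) gives $\sum\gamma_k^2\ge P/9$. Outcomes that contribute more than $18\varepsilon\gamma_k^2$ to $b$ carry at most $P/18$ of this sum. Since $\sum\|A_k\|^2\|B_k\|^2\le9$, it suffices to prove

$$\gamma\lesssim t^\chi\|A\|\|B\|\tag{C1}$$

for each remaining outcome with $\gamma>0$. For such an outcome, $\Delta$, $\Delta'$ and every single-jump matrix with nonzero coefficient in Eq. (3) are $O(t\gamma)$.

**Step 1: the ratio $\alpha/\beta$.** Rescale $A$ so that $\gamma=1$, and put

$$U=-\det A\,\det B\;Y'_{00}Y'_{12}Y'_{21}.$$

Equation (14) gives $(\alpha-s_i\beta)^3=h_iU+O(t)$ for $i=1,2$. As $t\to0$, every limit point has $U\ne0$, because $s_1\ne s_2$. It also has $\beta\ne0$, because $h_1\ne h_2$.

By compactness, $|U|\gtrsim1$ and $|\beta|\gtrsim1$ for small $t$. In particular $X_{00}X_{12}X_{21}\neq0$, which proves the last statement of the theorem.

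Rescale $A$ again so that $\beta=1$, and write $z=\alpha$. Then

$$Z'=I+O(t),\qquad Z=zI+O(t),$$

and the goal (C1) becomes $\|A\|\|B\|\gtrsim t^{-\chi}$. As $t\to0$, the pair $(z,U)$ uniformly approaches the set of the three complex solutions $(z_0,U_0)$ of Eq. (15).

For each solution, $\varrho=(z_0-s_1)/(z_0-s_2)$ satisfies $\varrho^3=s_1^2\bar s_2/(s_2^2\bar s_1)>1$. We need two further facts:

$$\varrho^2\ne\frac{(m-s_1)^2}{(m-s_2)^2},\qquad(z_0-s_1)(z_0-s_2)\ne m\bar s_1\bar s_2U_0.\tag{C2}$$

Equality in the first would give $\varrho=\bar s_1/\bar s_2<1$, which is impossible. Equality in the second would give $z_0-s_2=\varrho s_2\bar s_1/s_1$, and hence

$$s_1-s_2=\frac{s_2\bar s_1}{s_1}(\varrho-\varrho^2).$$

This is also impossible, because $\varrho-\varrho^2$ is negative for the real cube root and nonreal for the other two.

**Step 2: $x_Ax_B\gtrsim1/t$.** Multiply $A$ and $B$ on the left by unitaries that make them upper triangular. Call the resulting excited blocks $A_e$ and $B_e$, and put $\mathcal D=\det A_e\det B_e$. Then $|\det A\det B|=x_Ax_B|\mathcal D|$.

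Let $W$ and $W'$ be the excited blocks of $Y$ and $Y'$. By triangularity, $Q=A_eW'B_e^T$ is a block of a unitarily transformed $Z'$. So $Q=O(1)$ and $A_eWB_e^T=zQ+O(t)$.

One diagonal entry of $W-s_iW'$ vanishes. Taking the determinant of $A_e(W-s_iW')B_e^T$ therefore gives

$$(z-s_i)^2\det Q+(m-s_i)^2\,\mathcal D\,Y'_{12}Y'_{21}=O(t),\qquad i=1,2.$$

By the first relation in (C2), this linear system has determinant bounded away from zero. Hence $\mathcal DY'_{12}Y'_{21}=O(t)$. Since $|Y'_{00}|\le1$,

$$1\lesssim|U|\lesssim t\,x_Ax_B.\tag{C3}$$

**Step 3: the filters are nearly singular.** Let $\Gamma=YY'^{-1}=A^{-1}ZZ'^{-1}A$, and let $\Gamma_e$ be its excited block. Row $1$ of $Y-s_1Y'$ and row $2$ of $Y-s_2Y'$ each have one nonzero entry. Thus

$$\Gamma_e-{\rm diag}(s_1,s_2)=\begin{pmatrix}0&(m-s_1)Y'_{12}\\(m-s_2)Y'_{21}&0\end{pmatrix}(Y'^{-1})_e.$$

Jacobi's identity $\det(Y'^{-1})_e=Y'_{00}/\det Y'$ then gives

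$$\det[\Gamma_e-{\rm diag}(s_1,s_2)]=m\bar s_1\bar s_2\,U/\det Z'.$$

By the second relation in (C2), $\Gamma_e$ stays a fixed distance from $zI$. Since $ZZ'^{-1}=zI+O(t)$,

$$1\lesssim\|\Gamma_e-zI\|\lesssim t\,\|\Pi A^{-1}\|\,\|A\|.\tag{C4}$$

The matrix $\Lambda$ is symmetric, so the same estimates hold with the parties exchanged.

**Step 4: the three cases.**

(i) From $A^{-1}=Y'B^TZ'^{-1}$ we have $\|A^{-1}\|\lesssim\|B\|$. Equation (C4) gives $\|A\|\|B\|\gtrsim t^{-1}$, which proves the case $\chi=1$.

(ii) If $\theta<1$, jumps from $Y'$ give $x_A\|\Pi Y'B^T\|\lesssim t$, and hence $x_A\|\Pi A^{-1}\|\lesssim t$. If $\xi<1$ and $z_0\ne0$, then $Z^{-1}=O(1)$, and jumps from $Y$ give the same bound.

In both situations Eq. (C4) gives $x_A\lesssim t^2\|A\|$, and likewise $x_B\lesssim t^2\|B\|$. Equation (C3) then yields $\|A\|\|B\|\gtrsim t^{-5}$. Since $z_0=0$ requires $s_1+s_2=1$, this proves the case $\chi=5$.

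(iii) It remains to treat $\theta=1$, $\xi<1$ and $z_0=0$. Equation (C4) now gives $\|\Gamma_e\|\gtrsim1$. Jumps from $Y$ give

$$\|\Pi\Gamma\|=\|\Pi YB^TZ'^{-1}A\|\lesssim t\|A\|/x_A.$$

So $x_A\lesssim t\|A\|$, and likewise $x_B\lesssim t\|B\|$. Equation (C3) yields $\|A\|\|B\|\gtrsim t^{-3}$. Together with (ii) for the two nonzero roots, this proves the case $\chi=3$. ∎
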